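# Obstructions to Deforming Calabi-Yau $n$-folds with L.C.I. Singularities Come from Subvarieties Not of General Type

Claude

*Autonomous unpublished manuscript*

## §0. Introduction.

By the Bogomolov-Tian-Todorov theorem, the Kuranishi space of a non-singular Calabi-Yau $n$-fold is non-singular. For local complete intersections (l.c.i.), this has been extended in two directions. The first allows isolated singularities. It runs from the work of Kawamata [11], Ran [17] and Namikawa [15] to Friedman's theorem [5] on isolated Du Bois singularities. The second is due to Friedman and Laza [6]. They allow a singular locus of any dimension, but the singularities must be 1-Du Bois. This excludes all singularities in codimension two, and all but ordinary double points in codimension three.

Some restriction is needed. Gross [9] found obstructed Calabi-Yau $n$-folds, for every $n\ge 3$, which have canonical hypersurface singularities along a smooth rational curve. One would like to know whether the singularities or the curve are responsible. We show that it is the curve.

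Let $X$ be a projective variety with canonical l.c.i. singularities, and let $Z\subseteq \operatorname{Sing}X$ be the closed set where $X$ is not 1-Du Bois. We prove the following in §4.

*If $\omega_X\cong\mathcal O_X$ and every positive-dimensional subvariety of $Z$ is of general type, then $X$ is unobstructed. If $X$ is Fano, it is enough that $Z$ contain no rational curve.*

These hypotheses concern only the abstract variety $Z$. Nothing further is assumed about its dimension, the transversal singularities, or the way they degenerate. For instance, a Calabi-Yau $n$-fold with arbitrary canonical l.c.i. singularities along curves of genus at least two is unobstructed. If $H^2(\mathcal O_X)=0$, we show that such a variety also deforms to one which is 1-Du Bois everywhere. For isolated singularities, results of this last kind are due to Namikawa and Steenbrink [16] and Gross [10] in dimension three, and to Tenie [23] in higher dimensions.

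The proof has three steps. In §1 we reduce unobstructedness to the vanishing of $H^1(\mathcal Q)$, for a sheaf $\mathcal Q$ supported on $Z$. This uses $T^1$-lifting, in the spirit of [6], and the description of the Du Bois complex by Mustață and Popa [14]. In §2 we build $\mathcal Q$ out of sheaves which behave like canonical sheaves twisted by fractional powers of one line bundle. Here we rely on [2], and on the idea of Schnell and Yang [21] of regarding vanishing cycles as twisted Hodge modules. In §3 we use Mori theory to show that this line bundle is ample. The models for this step are Kawamata's subadjunction [12] and Svaldi's use of the cone theorem one stratum at a time [22].

We do not decide whether elliptic curves, or other subvarieties which are neither uniruled nor of general type, can really obstruct a Calabi-Yau $n$-fold. In their presence $H^1(\mathcal Q)$ need not vanish. Nor do we treat singularities which are not l.c.i.

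*Notation:* Throughout, $X$ is a normal complex projective l.c.i. variety of dimension $n\ge2$ with canonical, or equivalently rational, singularities. We call it a Calabi-Yau $n$-fold if $\omega_X\cong\mathcal O_X$. Fix an embedding $X\subseteq P=\mathbf P^{n+c}$ with $c\ge2$, ideal sheaf $\mathcal I$ and normal bundle $N$. Put
$$\pi:\mathbf P(N)=\mathbf{Proj}(S(N))\to X,\qquad \Lambda=\mathcal O_{\mathbf P(N)}(1).$$
We often omit pull-backs of line bundles from the notation. A variety is of general type if a resolution of it is. We write $\underline\Omega^1_X$ for the first graded piece of the Du Bois complex [3], so that $\mathbf H^q(\underline\Omega^1_X)=\mathrm{Gr}^1_FH^{q+1}(X,\mathbf C)$.

## §1. A Criterion for Unobstructedness.

The local cohomology sheaf $\mathcal H=\mathcal H^c_X(\omega_P)$ underlies a mixed Hodge module. Index its Hodge filtration $F_\bullet$ so that it begins with $F_0$. Let $E_k\subseteq\mathcal H$ be the subsheaf killed by $\mathcal I^{k+1}$. Then $E_0=\omega_X$ and $E_1/E_0=\omega_X\otimes N$. We use the following results of [14].

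* We have $F_k\subseteq E_k$, and $F_0=E_0$ since $X$ is Du Bois.
* We have $F_1=E_1$ exactly where $X$ is 1-Du Bois.
* The complex $R\mathcal Hom(\underline\Omega^1_X,\omega_X)$ is isomorphic to
$$\mathcal K=[F_0\otimes \mathcal T_P\to F_1/F_0],$$
a graded piece of the de Rham complex of $\mathcal H$, placed in degrees $0$ and $1$.

Define
$$\mathcal Q=E_1/F_1 .$$
This is a quotient of $\omega_X\otimes N$, and its support is $Z$. By the conormal sequence,
$$R\mathcal Hom(\Omega^1_X,\omega_X)=\omega_X\otimes[\mathcal T_P|_X\to N]=[E_0\otimes\mathcal T_P\to E_1/E_0].$$
So for any line bundle $L$ there is an exact sequence
$$\begin{aligned}0&\to \mathbf H^1(\mathcal K\otimes L)\to \mathrm{Ext}^1(\Omega^1_X,\omega_X\otimes L)\to H^0(\mathcal Q\otimes L)\\ &\to \mathbf H^2(\mathcal K\otimes L)\to \mathrm{Ext}^2(\Omega^1_X,\omega_X\otimes L)\to H^1(\mathcal Q\otimes L).\end{aligned}\tag{1}$$

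**Lemma 1.1.**

*(i) If $X$ is Calabi-Yau and $H^1(\mathcal Q)=0$, then the Kuranishi space of $X$ is non-singular, of dimension $\dim\mathrm{Gr}^1_FH^n(X,\mathbf C)+h^0(\mathcal Q)$.*

*(ii) If $-K_X$ is ample and $H^1(\mathcal Q\otimes\omega_X^{-1})=0$, then $\mathrm{Ext}^2(\Omega^1_X,\mathcal O_X)=0$.*

Proof: (i) Let $X_A$ be a deformation of $X$ over $A=\mathbf C[t]/(t^{k+1})$. We use the classical topology. As $X$ is Du Bois, the composition
$$H^i(X,\mathbf C)\to H^i(\mathcal O_{X_A})\to H^i(\mathcal O_X)$$
is surjective for all $i$. Hence each $H^i(\mathcal O_{X_A})$ is free over $A$, commutes with base change, and is a quotient of $H^i(X,A)$. By duality, a generator of $\omega_X$ lifts to a generator of $\omega_{X_A/A}$.

We claim that the composition
$$H^{n-2}(\Omega^1_{X_A/A})\xrightarrow{\ a\ } H^{n-2}(\Omega^1_X)\xrightarrow{\ b\ }\mathrm{Gr}^1_FH^{n-1}(X,\mathbf C)$$
is surjective. The map $H^{n-1}(X,A)\to H^{n-1}(\mathcal O_{X_A})$ is a surjection of free modules. So its kernel maps onto the kernel of its reduction, which is $F^1H^{n-1}(X,\mathbf C)$. An element $\gamma$ of the first kernel defines a class in $\mathbf H^{n-1}(\mathcal O_{X_A}\to\Omega^1_{X_A/A})$, and this class comes from some $\gamma'\in H^{n-2}(\Omega^1_{X_A/A})$. Then $ba(\gamma')$ is the class in $\mathrm{Gr}_F^1$ of the reduction of $\gamma$. This proves the claim.

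The source of $b$ is dual to $\mathrm{Ext}^2(\Omega^1_X,\omega_X)$, and its target is dual to $\mathbf H^2(\mathcal K)$. By (1) and our hypothesis, the source has dimension at most that of the target. Thus $b$ is an isomorphism and $a$ is surjective.

Since $X$ is a reduced l.c.i., $\Omega^1_{X_A/A}$ is flat over $A$. Its cohomology is therefore computed by a complex $C^\bullet$ of finite free $A$-modules whose differentials vanish modulo $t$. Because $a$ is surjective, the cycles generate $C^{n-2}$. So $C^{n-2}\to C^{n-1}$ is zero. For any quotient $A'$ of $A$, duality now gives
$$\mathrm{Ext}^1(\Omega^1_{X_{A'}/A'},\mathcal O_{X_{A'}})=\operatorname{coker}\big(\mathrm{Hom}_A(C^n,A')\to\mathrm{Hom}_A(C^{n-1},A')\big).$$
This group for $A$ surjects onto the group for $A'$. By the $T^1$-lifting theorem ([17], [11], and [4] for functors with a hull), the Kuranishi space is non-singular. Finally, $\mathbf H^2(\mathcal K)\to\mathrm{Ext}^2(\Omega_X^1,\omega_X)$ is a surjection between spaces of equal dimension, so the dimension formula follows from (1).

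(ii) Saito's vanishing theorem ([18], 2.33) says that a graded piece of the de Rham complex of a mixed Hodge module on a projective variety, tensored with an ample line bundle, has no hypercohomology in positive degrees. There the complex ends in degree $0$, whereas $\mathcal K$ ends in degree $1$. So $\mathbf H^2(\mathcal K\otimes\omega_X^{-1})=0$, and we apply (1). $\bullet$

## §2. The Structure of $\mathcal Q$.

We first replace $X$ locally by a hypersurface. Let $U\subseteq P$ be a small open set on which $\mathcal I=(f_1,\dots,f_c)$, and let
$$Y=\Big\{\sum u_if_i=0\Big\}\subseteq U\times\mathbf P^{c-1}.$$
Then $Y$ contains $(X\cap U)\times\mathbf P^{c-1}=\pi^{-1}(X\cap U)$, and is non-singular elsewhere. Along this subvariety we have
$$\mathcal O(Y)=\Lambda,\qquad \omega_{U\times\mathbf P^{c-1}}(cY)=\omega_X .\tag{2}$$

Let $g$ be a local equation of $Y$. Let $B_g=\bigoplus_{j\ge0}\mathcal O\,\partial_t^j\delta$ be the $\mathcal D$-module of its graph. We index the $V$-filtration so that $\partial_tt-\beta$ is nilpotent on $\mathrm{Gr}_V^\beta B_g$. By [2], $X$ has rational singularities if and only if the minimal exponent of $Y$ is greater than $c$. Thus
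$$\partial_t^j\delta\in V^1\quad(j<c),\qquad \partial_t^c\delta\in V^{>0}.\tag{3}$$
For $0<\beta\le1$ put
$$J^\beta=\{h\in\mathcal O : h\,\partial_t^c\delta\in V^\beta\}.$$
By (3), this is the step of index $c+\beta$ in Saito's microlocal $V$-filtration [20]. It is the unit ideal for small $\beta$, and it does not depend on the choice of $g$. For $\beta<1$, the lowest Hodge piece of the vanishing cycle module $\mathrm{Gr}_V^\beta B_g$ is $J^\beta/J^{>\beta}$, whenever this quotient is non-zero.

Applying vector fields to $\partial_t^{c-1}\delta$, and $t$ to $\partial_t^c\delta$, we see that $J^1$ contains $g$ and its partial derivatives. In particular it contains the $f_i$. A change of the generators $f_i$ acts by an automorphism of $U\times\mathbf P^{c-1}$ over $U$. So the $J^\beta$ glue to ideals on $\mathbf P(N)$. Let
$$\Sigma\subseteq\mathbf P(N)$$
be the subscheme defined by $J^1$.

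**Lemma 2.1.** *We have $R\pi_*(\mathcal O_\Sigma\otimes\omega_X\otimes\Lambda)\cong\mathcal Q$. In particular $\pi(\Sigma)=Z$.*

Proof: Let $p:U\times\mathbf P^{c-1}\to U$ be the projection, and let $\mathcal M=\omega_{U\times\mathbf P^{c-1}}(*Y)$. This module has the pole order filtration $P_k=\omega((k+1)Y)$ and the Hodge filtration $F_k=I_kP_k$. By [20], Theorem 1, the ideal $I_k$ agrees modulo $g$ with the step of index $k+1$ in the microlocal $V$-filtration. Also $g\in I_k$ when $I_{k-1}=\mathcal O$. Hence $I_k=\mathcal O$ for $k<c$, and $I_c=J^1$.

Let $\mathrm{DR}$ be the de Rham complex of $\mathcal M$ relative to $p$, in degrees $1-c,\dots,0$. Its subcomplexes $F_c\mathrm{DR}$ and $P_c\mathrm{DR}$ differ only in the last term. By (2) we obtain
$$0\to F_c\mathrm{DR}\to P_c\mathrm{DR}\to\mathcal O_\Sigma\otimes\omega_X\otimes\Lambda\to0 .$$

The complement of $Y$ is an $\mathbf A^{c-1}$-bundle over $U- X$. So $R^0p_*\mathrm{DR}=\mathcal H$, and $R^ip_*\mathrm{DR}=0$ for $i>0$. The Hodge filtration on a projective direct image is strict [18], and the first non-zero step $F_0\mathcal H$ comes from $F_{c-1}\mathcal M=\omega(cY)$. Therefore
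$$R^0p_*F_c\mathrm{DR}=F_1\mathcal H,\qquad R^ip_*F_c\mathrm{DR}=0\quad(i>0).$$

The complex $P_c\mathrm{DR}$ is $\mathcal O_U$-linear. Up to a line bundle on $U$, it is pulled back by the flat map $(f_1,\dots,f_c):U\to\mathbf A^c$ from the corresponding complex for the origin in $\mathbf A^c$. For the origin, $Y$ is non-singular, so $F=P$ on $\mathcal M$ and $F=E$ on $\mathcal H$. The previous paragraph and flat base change then give
$$R^0p_*P_c\mathrm{DR}=E_1,\qquad R^ip_*P_c\mathrm{DR}=0\quad(i>0).$$
This proves the isomorphism over $U$.

To see that these isomorphisms glue, note that the resulting map from $\omega_X\otimes N=\pi_*(\omega_X\otimes\Lambda)$ to $E_1/E_0$ is a non-zero constant multiple of the standard one. Indeed, for the origin in $\mathbf A^c$ it is surjective and $GL_c$-equivariant. So the two sides of the isomorphism are the same quotient of $\omega_X\otimes N$. The last statement follows because $\Lambda$ is generated by its sections over $X$. $\bullet$

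**Lemma 2.2.** *There are ideals $\mathcal O_\Sigma=\mathcal J_0\supseteq\mathcal J_1\supseteq\cdots\supseteq\mathcal J_r=0$, subvarieties $W_j\subseteq\Sigma$ and rational numbers $0<\beta_j<1$ such that the sheaves $\mathcal G_j=\mathcal J_{j-1}/\mathcal J_j$ have the following properties.*

*(i) $\mathcal G_j$ is a non-zero torsion-free $\mathcal O_{W_j}$-module.*

*(ii) If $L$ is a line bundle on $W_j$ and $L-\beta_j\Lambda$ is ample, then $H^i(\mathcal G_j\otimes\omega_X\otimes L)=0$ for $i>0$.*

*(iii) Suppose that $\mathcal G_j$ is embedded as an ideal in $\mathcal O_{W_j}$. Then on any sufficiently high resolution $\nu:W'\to W_j$ there are $\mathbf Q$-divisors $B$ and $M$, with $B$ of simple normal crossing support and $M$ nef, such that*
$$\nu^*(K_X+\beta_j\Lambda)\sim_{\mathbf Q}K_{W'}+B+M,\qquad \nu_*\mathcal O_{W'}(-\lfloor B\rfloor)=\mathcal G_j .$$

Proof: We begin by gluing the vanishing cycles of the local hypersurfaces. Choose forms $h_1,\dots,h_e$ of degree $d$ generating $\mathcal I(d)$. They define a function $G=\sum u_ih_i$ on the total space $T$ of $\mathcal O_P(-d)^{\oplus e}$, and a surjection of vector bundles $T|_X\to N^*$. Remove the kernel of this surjection from $T$.

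The critical locus of $G$ lies in $T|_X$. Near it, $G$ is the pull-back of $\sum_{i\le c}u_if_i$ under a projection with fibre $\mathbf A^{e-c}$. So the direct image of the non-unipotent vanishing cycles of $G$ is, after a shift, a graded-polarizable mixed Hodge module $\Phi$ on $N^*-0$. The space $N^*-0$ is the complement of the zero section in $\Lambda^{-1}$. If $w$ is a fibre coordinate, then $\Phi$ is locally the module of non-unipotent vanishing cycles of $wg$.

Now filter $\mathcal O_\Sigma$ by the $J^\beta$. Refine this by the weight filtration of $\Phi$, and then by the decomposition of each weight-graded piece according to strict support. These structures are invariant under scaling of $w$, so they define ideals $\mathcal J_j$ of $\mathcal O_\Sigma$. We discard repetitions. Each $\mathcal G_j$ is locally the lowest Hodge piece in the $\beta_j$-eigenpart of a pure Hodge module with strict support $W_j$. Such a sheaf is a torsion-free $\mathcal O_{W_j}$-module [19], which gives (i).

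For the rest we drop the index $j$. Choose $m>0$ divisible by the orders of all the monodromy eigenvalues. Embed $\mathbf P(N)$ in a product $R$ of two projective spaces to which $\Lambda$ extends. As in [1], a general translate of the $m$th power maps gives a finite surjection $\tau:R'\to R$ of non-singular varieties, non-characteristic for our modules, with $\tau^*\Lambda=\Lambda'^{\,m}$.

Pull the pure module back to the complement of the zero section in $\Lambda'^{-1}$, with fibre coordinate $v$. The function is now $v^mg$, and
$$v\partial_v(\partial_t^c\delta)=-m(\partial_tt+c)\,\partial_t^c\delta .$$
On the $\beta$-eigenpart of a weight-graded piece, $\partial_tt$ acts as the scalar $\beta$. So the pure module has trivial monodromy along the fibres, and descends to a polarizable Hodge module on $R'$. The invariant sections of its lowest piece are represented by $h\,v^{m(c+\beta)}\partial_t^c\delta$ times a top form. In view of (2), the sheaf
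$$\tau^*(\mathcal G\otimes\omega_X)\otimes\Lambda'^{\,m\beta}\otimes\omega_{R'/R}\tag{4}$$
is a direct summand of the lowest Hodge piece of the descended module. (For hypersurfaces, this twist is the one found in [21].)

The lowest Hodge piece is itself a graded piece of the de Rham complex. Apply Saito's vanishing theorem to (4) and the ample line bundle $\tau^*L\otimes\Lambda'^{-m\beta}$ on its support. This gives
$$H^i\big(\tau^*(\mathcal G\otimes\omega_X\otimes L)\otimes\omega_{R'/R}\big)=0\qquad(i>0).$$
Since $\mathcal O_R$ is a direct summand of $\tau_*\omega_{R'/R}$, (ii) follows.

For (iii), trivialize $\Lambda$ locally. Our eigenpart is then the intermediate extension of a complex variation of Hodge structure on an open subset of $W$. Its extreme Hodge bundle has rank one. Take a resolution on which the complement of this open subset is a simple normal crossing divisor. By [19], the lowest Hodge piece is $\nu_*(\omega_{W'}\otimes\mathcal L)$, where $\mathcal L$ is the extension of the Hodge bundle inside the Deligne extension with residues in $(-1,0]$.

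The generic identification with $\mathcal G\subseteq\mathcal O_W$ identifies $\omega_{W'}\otimes\mathcal L$ with $\mathcal O_{W'}(D)$ for an integral divisor $D$, and $\nu_*\mathcal O_{W'}(D)=\mathcal G$. Let $\Theta$ be the boundary, with coefficients in $[0,1)$, for which $\mathcal L-\Theta$ becomes the canonical extension of the Hodge bundle after unipotent reduction. Neither $D$ nor $\Theta$ depends on the trivialization. Put
$$B=\Theta-D,\qquad M=\nu^*(K_X+\beta\Lambda)-K_{W'}-B .$$
Then $-\lfloor B\rfloor=D$. Pull back by $\tau$ and make a unipotent reduction. By (4), $M$ becomes a direct summand of the canonical extension of the extreme Hodge bundle of a polarized variation of Hodge structure. This is nef by the Fujita-Kawamata semipositivity theorem. Hence $M$ is nef. $\bullet$

## §3. Positivity of $\Lambda$.

Part (iii) of the last lemma is an adjunction formula for $\Lambda$. It lets us read off the positivity of $\Lambda$ from the geometry of $Z$.

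**Theorem 3.1.**

*(i) If $-K_X$ is nef and $Z$ contains no rational curve, then $\Lambda$ is nef on $\Sigma$.*

*(ii) If $X$ is Calabi-Yau and every positive-dimensional subvariety of $Z$ is of general type, then $\Lambda$ is ample on $\Sigma$.*

Proof: Let $\Sigma_j\subseteq\Sigma$ be defined by $\mathcal J_j$. Then $\Sigma_0$ is empty, $\Sigma_r=\Sigma$, and $\Sigma_j=\Sigma_{j-1}\cup W_j$ as sets. We prove each statement for $\Sigma_j$ by induction on $j$. It suffices to treat $W=W_j$. We may assume that $W\not\subseteq\Sigma_{j-1}$ and, since $\Lambda$ is $\pi$-ample, that $\pi(W)$ is not a point. Write $\beta=\beta_j$ and $\mathcal G=\mathcal G_j$.

Away from $\Sigma_{j-1}$ we have $\mathcal G=\mathcal O_{\Sigma_j}$. So by Lemma 2.2 (i), the natural map $\mathcal G\to\mathcal O_W$ is injective, and is an isomorphism away from $\Sigma_{j-1}$. Thus Lemma 2.2 (iii) applies.

Let $V$ be the normalization of $W$, and $V_0\subseteq V$ the inverse image of $\Sigma_{j-1}$. Since $\nu_*\mathcal O_{W'}(-\lfloor B\rfloor)\subseteq\mathcal O_W$, the push-forward of $B$ to $V$ is effective. Since this sheaf contains $1$ away from $\Sigma_{j-1}$, the coefficients of $B$ are less than one over $V- V_0$.

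Let $A$ be an ample $\mathbf Q$-divisor on $V$. Then $M+A$ is nef and big on $W'$, so it is $\mathbf Q$-linearly equivalent to effective divisors with arbitrarily small multiplicities. Add one of these to $B$ and push forward. We obtain an effective $\mathbf Q$-divisor $\Delta_A$ on $V$ with
$$K_V+\Delta_A\sim_{\mathbf Q}K_X+\beta\Lambda+A,\qquad (V,\Delta_A)\text{ klt on }V- V_0 .\tag{5}$$
Moreover, given an effective $\mathbf Q$-Cartier divisor $E$ on $V$, there is an $\eta>0$, independent of $A$, such that $(V,\Delta_A+\eta E)$ can also be taken to be klt on $V- V_0$.

We use Fujino's cone theorem ([7], Theorem 1.1). It states that for any effective $\Delta$ with $K_V+\Delta$ $\mathbf Q$-Cartier,
$$\overline{NE}(V)=\overline{NE}(V)_{K_V+\Delta\ge0}+\overline{NE}(V)_{\mathrm{Nlc}(V,\Delta)}+\sum R_i .\tag{6}$$
The middle term is the image of the cone of curves of the non-log-canonical locus, and each ray $R_i$ is spanned by a rational curve. For our pairs, the non-log-canonical locus lies in $V_0$. Also $Z$ contains no rational curve, in either part of the theorem. So the curves spanning the $R_i$ are contracted by $\pi$, and $\Lambda$ is positive on the non-zero elements of the last term.

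(i) Fix an ample divisor $H$ on $V$, and take $\Delta=\Delta_{\epsilon H}$. The divisor
$$\beta\Lambda+\epsilon H\sim_{\mathbf Q}K_V+\Delta-K_X$$
is non-negative on the first term of (6) because $-K_X$ is nef. It is non-negative on the second by induction, and on the third as we just saw. So it is nef. Now let $\epsilon\to0$.

(ii) By (i), $\Lambda$ is nef. We show next that it is big on $V$. Let $S$ be a resolution of $\pi(W)$, and choose $W'$ so that there is a morphism $f:W'\to S$. Fix an integer $k\ge 1$ with $\pi_*(\mathcal G\otimes\Lambda^k)\ne0$, and an ample divisor $H_S$ on $S$.

For rational $\epsilon>0$, the divisor $M+(k-\beta)\Lambda+\epsilon f^*H_S$ is nef and big. Adding a suitable effective representative of it to the fractional part of $B$, we get a klt pair $(W',\Delta')$ with
$$K_{W'}+\Delta'\sim_{\mathbf Q}-\lfloor B\rfloor+k\Lambda+\epsilon f^*H_S .$$
By the choice of $k$, the sheaf $f_*\mathcal O(l(K_{W'/S}+\Delta'))$ is non-zero for sufficiently divisible $l$. Such direct images are weakly positive for log canonical pairs ([8], Theorem 1.1). So $K_{W'/S}+\Delta'$ is pseudo-effective. Letting $\epsilon\to0$, we find that
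$$-\lfloor B\rfloor+k\Lambda-f^*K_S$$
is pseudo-effective.

The positive part of $-\lfloor B\rfloor$ is exceptional over $V$, and $K_S$ is big by hypothesis. Hence $k\Lambda-\epsilon' H_X$ is pseudo-effective on $V$, for an ample divisor $H_X$ on $X$ and some $\epsilon'>0$. As $\Lambda+lH_X$ is ample for large $l$, it follows that $\Lambda$ is big on $V$.

Write $\Lambda\sim_{\mathbf Q}H+E$ on $V$, with $H$ ample and $E$ effective. Take $\Delta=\Delta_{\eta H/2}+\eta E$, with $\eta$ as above. By (5),
$$K_V+\Delta\sim_{\mathbf Q}(\beta+\eta)\Lambda-\tfrac{\eta}{2}H .$$
So $\Lambda$ is positive on the non-zero elements of the first term of (6). The same holds for the second term by induction, and for the third as before. By Kleiman's criterion $\Lambda$ is ample on $V$, and hence on $W$. $\bullet$

## §4. The Deformation Space.

We can now prove the results announced in the introduction.

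**Theorem 4.1.** *Let $X$ be a Calabi-Yau $n$-fold with canonical l.c.i. singularities, and let $Z\subseteq\operatorname{Sing}X$ be the locus where $X$ is not 1-Du Bois. Suppose that every positive-dimensional subvariety of $Z$ is of general type. Then the Kuranishi space of $X$ is non-singular, of dimension*
$$\dim\mathrm{Gr}^1_FH^n(X,\mathbf C)+\chi(\mathcal Q).$$

Proof: By Theorem 3.1 (ii), $(1-\beta_j)\Lambda$ is ample on $W_j$ for every $j$. Lemma 2.2 (ii), with $L=\Lambda$, shows that $\mathcal O_\Sigma\otimes\omega_X\otimes\Lambda$ has no higher cohomology. By Lemma 2.1, neither has $\mathcal Q$. Now apply Lemma 1.1 (i). $\bullet$

**Theorem 4.2.** *Let $X$ be a Fano variety with canonical l.c.i. singularities. If $Z$ contains no rational curve, then $\mathrm{Ext}^2(\Omega^1_X,\mathcal O_X)=0$, and the Kuranishi space of $X$ is non-singular.*

Proof: By Theorem 3.1 (i), $\Lambda$ is nef on $\Sigma$. It is also $\pi$-ample, so $(1-\beta_j)\Lambda-K_X$ is ample on $W_j$. Lemma 2.2 (ii) with $L=\Lambda-K_X$, together with Lemma 2.1, gives $H^1(\mathcal Q\otimes\omega_X^{-1})=0$. By Lemma 1.1 (ii), $\mathrm{Ext}^2(\Omega^1_X,\mathcal O_X)=0$. For a reduced l.c.i., this group contains all the obstructions. $\bullet$

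When $Z$ has dimension at most one, we can also say what $X$ deforms to.

**Theorem 4.3.** *Let $X$ be a Calabi-Yau $n$-fold with canonical l.c.i. singularities and $H^2(\mathcal O_X)=0$. Suppose that $Z$ is a union of points and of curves of geometric genus at least two. Then a general small deformation of $X$ is 1-Du Bois. In particular it is non-singular in codimension two, and if $n=3$ it has at worst ordinary double points.*

Proof: Since $H^2(\mathcal O_X)=0$, the Kuranishi family is projective. Its fibres are again Calabi-Yau with canonical l.c.i. singularities. The points at which the fibres are not 1-Du Bois form a closed subset of the total space, by semicontinuity of the minimal exponent [2]. Geometric genus does not go up under specialization. So a general fibre satisfies the same hypotheses as $X$, and we replace $X$ by it.

The family now has a simultaneous resolution near $X$, and it is still versal there. So every first order deformation of $X$ comes from one of a resolution $\tilde X$. Regarded as a linear form on $H^{n-1}(\Omega^1_X)$, it therefore factors through $H^{n-1}(\Omega^1_{\tilde X})$. Thus the composition
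$$H^{n-1}(\Omega^1_X)\to\mathbf H^{n-1}(\underline\Omega^1_X)\to H^{n-1}(\Omega^1_{\tilde X})$$
is injective. Comparing with the dimension in Theorem 4.1, we get $h^0(\mathcal Q)=\chi(\mathcal Q)=0$.

Suppose that $Z$ is non-empty. None of the sheaves $\mathcal G_j\otimes\Lambda$ has higher cohomology, so none has a non-zero section. We have $\mathcal G_1=\mathcal O_{W_1}$, and $W_1$ is normal by Lemma 2.2 (iii). If $\pi(W_1)$ were a point, $\Lambda$ would have a section on $W_1$. So $W_1$ maps onto the normalization $C$ of a curve in $Z$.

Let $\mathcal E\neq0$ be the direct image of $\Lambda|_{W_1}$ on $C$. By Lemma 2.2 (ii), $H^1(\mathcal E\otimes L)=0$ for every $L\in\mathrm{Pic}^0C$. Also $\chi(\mathcal E)=h^0(\mathcal E)=0$. So $\mathcal E\otimes L$ has no cohomology for any such $L$. This says that $\mathcal E$, as a sheaf on the Jacobian of $C$, has zero Fourier-Mukai transform. But this transform is an equivalence [13], a contradiction. Hence $Z$ is empty. For the last sentence of the theorem, see [6] and [14]. $\bullet$

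Finally, consider Gross's threefold [9]. It has transversal $A_1$ singularities at the general point of a curve $C\cong\mathbf P^1$, and its normal bundle in the ambient scroll has degree $-2$ on $C$. Modulo torsion, $\mathcal Q$ is therefore $\mathcal O_{\mathbf P^1}(-2)$, and $h^1(\mathcal Q)=1$. The Kuranishi space of this threefold is reducible. So the hypothesis of Lemma 1.1 (i) cannot be weakened even to $h^1(\mathcal Q)\le1$, and rational curves cannot be admitted in Theorem 4.1.
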